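\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\title{A Short Proof of Strong Efficiency and Constant Complexity in the Simulation of Gaussian Suprema}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a H\"older continuous Gaussian random field on a compact set $T$. Under local conditions on its mean and covariance, Li and Liu showed that an importance sampling estimator of $P(\sup_T f>b)$ has bounded relative variance, and that it can be discretized to any relative accuracy with a number of points independent of $b$. We give a short proof of these results and of their counterpart for integrals over the excursion set. The main step applies the Garsia--Rodemich--Rumsey inequality to the part of $f$ above a level just below $b$. A bivariate normal calculation then bounds the high moments of its rescaled H\"older constant by a multiple of the tail probability itself. The proof uses fewer assumptions than the original one and gives a smaller exponent for the number of points.
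\end{abstract}

\section{Introduction}

This paper is about the cost of computing the tail of a Gaussian supremum by simulation. Let $f$ be a continuous Gaussian random field on a compact set $T\subset\mathbb R^d$, defined on a probability space $(\Omega,\mathcal F,P)$. Write
\[
M=\sup_{t\in T}f(t),\qquad w(b)=P(M>b),\qquad A_x=\{t\in T:f(t)>x\}.
\]
An unbiased estimator of $w(b)$ is \emph{strongly efficient} if its second moment is at most a constant times $w^2(b)$, uniformly in $b$.

Adler, Blanchet and Liu \cite{ABL} proposed to sample $f$ from its law biased by the volume of $A_{b-1/b}$. For H\"older continuous fields they obtained a cost polynomial in $b$. Li and Liu \cite{LL} proved that the resulting estimator is strongly efficient for a large class of such fields. They also found a random discretization whose size does not depend on $b$, and treated integrals over $A_b$ in the same way. These are Theorems 1--3 in the arXiv version of \cite{LL}, and we reprove all three.

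The proof in \cite{LL} is the only earlier one we know. It conditions on the field at a sampled point, covers $T$ by small balls, and applies the Borell--TIS inequality and Dudley's entropy bound. Strong efficiency is proved in two ranges of the sampled value, one of which splits into four cases. The analysis is then adapted to two regimes of non-constant variance. The bias estimate needs a further division of $T$ into three regions, Tsirel'son's theorem on the density of the supremum, and a large deviation bound.

Among related work, Li and Xu \cite{LX} obtain efficiency uniformly over a family of means and variances, at a cost polynomial in $b$. Dieker and Yakir \cite{DY} compute Pickands constants by a similar change of measure, and the discretization error of their method is studied in \cite{BJ}. The asymptotic distribution of the excursion volume is the subject of \cite{Berman,DHLM}.

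Our proof rests on the truncated field
\[
g(t)=b\,\big(f(t)-b+2/b\big)^+\qquad(b\ge1).
\]
The increment $g(s)-g(t)$ vanishes unless $f$ is high at $s$ or at $t$, so its moments carry the probability of a one-point exceedance as a factor. The Garsia--Rodemich--Rumsey inequality is linear in these moments, and so passes the factor on to the H\"older constant of $g$. It follows that, \emph{given $M>b$, the rescaled H\"older constant of $g$ over all of $T$ has bounded moments}. The excursion set then contains a ball of the right size around the maximizer, wherever the maximizer lies, and no division of $T$ is needed. Strong efficiency reduces to two estimates for a bivariate normal vector. The discretization needs one more Gaussian fact, an elementary bound on the overshoot $M-b$.

The tools are classical, and we prove them in the forms needed. Lemma \ref{LemPair} serves the second moment method for sojourns (see \cite{Berman}); its bound on a joint exceedance through the sum of two values is standard in the double sum method \cite{Pit}. The pathwise part of Lemma \ref{LemHolder} is the inequality of \cite{GRR}, and truncating before applying an inequality of Sobolev type is familiar from De Giorgi's regularity theory. Lemma \ref{LemOver} uses the monotonicity argument of Ylvisaker \cite{Ylv}; see also \cite{CCK}. Section \ref{SecInt} uses the usual bias estimate for self-normalized importance sampling \cite[Theorem 2.1]{APSS}. Our contribution is the reduction of the theorems to these tools by way of $g$.

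Section \ref{SecPre} lists the assumptions, and Section \ref{SecMain} states the algorithms and theorems. The three proofs occupy Sections \ref{SecCont}, \ref{SecDis} and \ref{SecInt}.

\section{Preliminaries: the random field and its scale}\label{SecPre}

The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the model and on exponents that have been fixed. They never depend on the level $b$, the number $m$ of discretization points, or points of $T$. Lebesgue measure is denoted by $\mes$, and indicators by $I(\cdot)$.

\subsection{Conditions on the field}

Let $\mu(t)$, $\sigma(t)>0$ and $r(s,t)$ be the mean, standard deviation and correlation functions of $f$, and let $X=(f-\mu)/\sigma$. For $i=1,2$ put $\rho_i(x)=L_i(x)x^{\alpha_i}$ and $\rho_i(0)=0$. Here $\alpha_1\in(0,2]$, $\alpha_2\in(0,1]$, and $L_i$ is positive and continuous on $(0,\infty)$ and slowly varying at zero. We assume the following.

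\begin{enumerate}
\item[A1] Almost every path of $f$ is continuous.
\item[A2] $1-r(s,t)\sim\Delta_s\rho_1(|s-t|)$ as $t\to s$, uniformly in $s$, where $\Delta_s$ is positive and continuous.
\item[A3] $r(s,t)<1$ whenever $s\ne t$.
\item[A4] Either $\sigma\equiv1$ (Type 1), or (Type 2) $\sigma$ has a unique maximizer $t^*$ and, for some $\Lambda>0$,
\[
|\sigma(s)-\sigma(t)|\le C\rho_2(|s-t|),\qquad
\sigma(t^*)-\sigma(t)\sim\Lambda\rho_2(|t-t^*|)\quad\text{as }t\to t^*.
\]
\item[A5] $|\mu(s)-\mu(t)|^2\le C\rho_i(|s-t|)$ when $\sigma$ is of Type $i$.
\item[A6] $\mes\{s\in T:|s-t|\le x\}\ge cx^d$ for all $t\in T$ and all small $x$, and hence for all $x\le1$.
\end{enumerate}

These are the conditions of \cite{LL}, with two requirements removed. We do not need the existence of $\lim L_1/L_2$, nor the additional bound on the increments of $r$ that involves exponents $\beta_0\ge0$ and $\beta_1>0$. We have made explicit some conventions used in the proofs there: $\sigma$ and $L_i$ are positive, $L_i$ is continuous, A2 is uniform, and A6 holds at every small radius.

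By A1, the functions $\mu$, $\sigma$ and $r$ are continuous. Compactness of $T$ therefore turns A2--A4 into the global bounds
\begin{equation}\label{global}
c\rho_1(|s-t|)\le1-r(s,t)\le C\rho_1(|s-t|),\qquad
\sigma(t^*)-\sigma(t)\ge c\rho_2(|t-t^*|),
\end{equation}
the last one for Type 2. For Type 1, every statement below with the index $2$ is to be ignored.

\subsection{The scale of an excursion}

Let $1/\zeta_i$ be the smallest $x\in(0,1]$ with $\rho_i(x)\ge b^{-2}$, and let $\zeta_i=1$ if there is no such $x$. Put
\[
\zeta=\max(\zeta_1,\zeta_2),\qquad \alpha=\min(\alpha_1,\alpha_2),\qquad \bar b=\max(b,1).
\]
Thus $\zeta=\zeta_1$ and $\alpha=\alpha_1$ for Type 1. We measure lengths and volumes at this scale:
\[
\|t\|=\zeta|t|,\qquad \nu(dt)=\zeta^d\,dt,\qquad B(t,x)=\{s\in T:\|s-t\|\le x\}.
\]
Since $\zeta\ge1$, A6 gives
\begin{equation}\label{ballvol}
\nu(B(t,x))\ge cx^d\qquad(t\in T,\ 0<x\le1).
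\end{equation}

For large $b$ we have $\rho_i(1/\zeta_i)=b^{-2}$, and $\zeta_i$ is bounded when $b$ is bounded. Hence $c\le\bar b^2\rho_i(1/\zeta_i)\le C$ for all $b>0$. Potter's bound \cite[Theorem 1.5.6]{BGT} says that, for any $\delta>0$ and $x_0>0$, there is $C$ with $L_i(x)/L_i(y)\le C\max(x/y,y/x)^\delta$ for $x,y\in(0,x_0]$. Taking $y=1/\zeta_i$, we obtain for each fixed $\beta\in(0,\alpha/2)$
\begin{equation}\label{near}
\bar b^2\rho_i(|s-t|)\le C\|s-t\|^{2\beta}\qquad\text{if }\|s-t\|\le3.
\end{equation}
When $\zeta=\zeta_i$, the same bound gives $\bar b^2\rho_i(|s-t|)\ge c\|s-t\|^{2\beta}$ for $s,t\in T$ with $\|s-t\|\ge1$. Consequently, for fixed $j\ge0$ and $c'>0$,
\begin{equation}\label{far}
\int_T(1+\|s-t\|)^j\,e^{-c'\bar b^2\rho_i(|s-t|)}\,\nu(dt)\le C\qquad\text{if }\zeta=\zeta_i.
\end{equation}

\subsection{Normal tails}

Let $G$ be standard normal, $\Psi(x)=P(G>x)$, and $h(x)=-(\log\Psi)'(x)=E(G\mid G>x)$. We use the standard bounds
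\begin{equation}\label{normal}
x\le h(x)\le1+x^+,\qquad E(|G|^q\mid G>x)\le C(1+x^+)^q.
\end{equation}
For $x\ge0$ they hold because, given $G>x$, the excess $G-x$ is stochastically smaller than the absolute value of a standard normal variable. For $x<0$ they follow from $\Psi(x)\ge1/2$.

\section{Main results}\label{SecMain}

\subsection{The change of measure}

Let $\gamma=b-1/b$ and $N_x=E[\mes(A_x)]=\int_TP(f(t)>x)\,dt$.

\begin{algorithm}[\cite{ABL,LL}]\label{AlgCont}
Draw $\tau\in T$ with density $P(f(t)>\gamma)/N_\gamma$. Given $\tau=t$, draw the field from $P(\,\cdot\mid f(t)>\gamma)$. Return
\[
Z_b=I(M>b)\,\frac{N_\gamma}{\mes(A_\gamma)}.
\]
\end{algorithm}

The sampling law on $\Omega\times T$ is $Q_b(d\omega,dt)=N_\gamma^{-1}I(f(t)>\gamma)P(d\omega)\,dt$. Its marginal on $\Omega$ has density $\mes(A_\gamma)/N_\gamma$, which is positive on $\{M>b\}$ by A1 and A6. Write $E_b$ for expectation under $Q_b$, and $E_*$ for expectation under $P_*=P(\,\cdot\mid M>b)$. Then
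\begin{equation}\label{change}
E_b(Z_b\Phi)=w(b)\,E_*\Phi\qquad\text{for every random variable $\Phi\ge0$ on $\Omega$}.
\end{equation}
In particular, $Z_b$ is unbiased.

\subsection{The discrete estimators}

Fix a probability density $k$ on $\mathbb R^d$ such that, for some $\varepsilon_1>0$,
\begin{equation}\label{kernel}
c(1+|t|)^{-d-\varepsilon_1}\le k(t)\le C.
\end{equation}
These are the bounds on $k$ used in \cite{LL}. A multivariate $t$ density satisfies them.

\begin{algorithm}[\cite{LL}]\label{AlgDis}
Draw $(\tau,f)$ as in Algorithm \ref{AlgCont}. Given these, draw $t_1,\dots,t_m$ independently with density $k_{\tau,\zeta}(t)=\zeta^dk(\zeta(t-\tau))$. Return
\[
\hat Z_b=I(t_i\in A_b\text{ for some }i)\,\frac{N_\gamma}{\widehat{\mes}(A_\gamma)},
\qquad
\widehat{\mes}(A_\gamma)=\frac1m\sum_{i=1}^m\frac{I(t_i\in A_\gamma)}{k_{\tau,\zeta}(t_i)}.
\]
\end{algorithm}

Here and below $0/0=0$. The field has to be simulated only at $\tau$ and at those $t_i$ that lie in $T$.

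Next let $\xi$ be a jointly measurable random field on $T$, possibly dependent on $f$. Put $\Xi_b=\int_{A_b}\xi(t)\,dt$ and $u(b)=E(\Xi_b;M>b)=E\Xi_b$. The continuous and discrete estimators of $u(b)$ are
\[
Y_b=\frac{N_\gamma\,\Xi_b}{\mes(A_\gamma)},\qquad
\hat Y_b=\frac{N_\gamma}{\widehat{\mes}(A_\gamma)}\cdot\frac1m\sum_{i=1}^m\frac{\xi(t_i)I(t_i\in A_b)}{k_{\tau,\zeta}(t_i)}.
\]
By \eqref{change}, $E_bY_b=u(b)$ whenever $\xi\ge0$.

\subsection{The theorems}

\begin{theorem}\label{ThmCont}
Under A1--A6, there is $\kappa_0$ such that $E_b(Z_b^2)\le\kappa_0w^2(b)$ for all $b>0$.
\end{theorem}

\begin{theorem}\label{ThmDis}
Assume A1--A6 and fix $0<\eta<\alpha/(2d)$. There is $\kappa_0$ such that, for all $b>0$ and $m\ge1$,
\[
|E_b\hat Z_b-w(b)|\le\kappa_0m^{-\eta}w(b),\qquad E_b(\hat Z_b^2)\le\kappa_0w^2(b).
\]
\end{theorem}

\begin{theorem}\label{ThmInt}
Assume A1--A6, and let $\xi$ take values in $[a_1,a_2]\subset(0,\infty)$. There is $\kappa_0$ such that, for all $b>0$ and $m\ge1$,
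\[
E_b(Y_b^2)\le\kappa_0u^2(b),\qquad
|E_b\hat Y_b-u(b)|\le\kappa_0m^{-1}u(b),\qquad
E_b(\hat Y_b^2)\le\kappa_0u^2(b).
\]
\end{theorem}

In \cite{LL}, the relative bias of both discrete estimators is shown to be at most $\varepsilon$ when $m=\lambda\varepsilon^{-d(2/\alpha+2/\beta_1)}$ for a suitable $\lambda$. This follows here, for any $\beta_1>0$, on taking $1/\eta=d(2/\alpha+2/\beta_1)>1$. In fact any exponent above $2d/\alpha$ suffices for $\hat Z_b$, and the exponent $1$ suffices for $\hat Y_b$. By Chebyshev's inequality, an average of $O(\varepsilon^{-2}\delta^{-1})$ copies then has relative error at most $2\varepsilon$ with probability at least $1-\delta$, at every level $b$.

\begin{remark}
Our $\zeta$ equals that of \cite{LL} for large $b$, but we have imposed $\zeta\ge1$. Some such floor is needed for a statement about all $b>0$: since $\hat Z_b\le Cm\zeta^d$, the bias bound fails if $\zeta\to0$ as $b\to0$. The value of the floor is immaterial, because changing $\zeta$ in Algorithm \ref{AlgDis} by a factor bounded above and below only changes the constants in \eqref{kernel}.
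\end{remark}

\section{Proof of Theorem \ref{ThmCont}}\label{SecCont}

Introduce a third level $\ell<\gamma<b$ and the notation
\[
\ell=\gamma-1/\bar b,\qquad z(t)=\frac{\ell-\mu(t)}{\sigma(t)},\qquad p(t)=P(f(t)>\ell)=\Psi(z(t)),
\]
\[
w_0=\int_Tp\,d\nu=\zeta^dN_\ell,\qquad V=\nu(A_\gamma).
\]
The three levels have comparable mean volumes:
\begin{equation}\label{levels}
N_b\le N_\gamma\le N_\ell\le CN_b.
\end{equation}
Indeed, for $b\ge1$ we have $b-\ell=2/b$, so the upper bound on $h$ in \eqref{normal} gives $p(t)\le CP(f(t)>b)$. For $b<1$ we have $N_\ell\le\mes(T)\le CN_1\le CN_b$.

Since $Z_b=\zeta^dN_\gamma/V\le w_0/V$ on $\{M>b\}$, identity \eqref{change} gives
\[
\frac{E_b(Z_b^2)}{w^2(b)}\le I_1I_2,\qquad\text{where}\quad I_1=\frac{w_0}{w(b)},\quad I_2=E_*\Big(\frac1V\Big).
\]
We show that both factors are bounded.

\subsection{The $I_1$ term}

Only the case $j=0$ of the next lemma is needed for Theorem \ref{ThmCont}.

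\begin{lemma}\label{LemPair}
Fix $j\ge0$ and let $D_j=\int_{A_\ell}\int_{A_\ell}(1+\|s-t\|)^j\,\nu(ds)\,\nu(dt)$. Then $ED_j\le Cw_0$.
\end{lemma}

\begin{proof}
For bounded $b$ we have $D_j\le C$ and $w_0\ge c$. We may therefore take $b\ge1$ so large that $cb\le z(t)\le Cb$ on $T$.

Suppose first that $\zeta=\zeta_1$. Write $r=r(s,t)$ and $z=\min(z(s),z(t))$. If $s,t\in A_\ell$, then $X(s)+X(t)>2z$. This has probability zero when $r=-1$. Otherwise, $h(x)\ge x$ and \eqref{global} give
\[
P(s,t\in A_\ell)\le\Psi\Big(z\sqrt{\tfrac2{1+r}}\Big)
\le\Psi(z)\exp\Big(-\frac{z^2}2\cdot\frac{1-r}{1+r}\Big)
\le\big(p(s)+p(t)\big)e^{-cb^2\rho_1(|s-t|)}.
\]
Multiply by $(1+\|s-t\|)^j$ and integrate, using \eqref{far}.

Otherwise $\sigma$ is of Type 2 and $\zeta=\zeta_2$. Put $y(t)=b^2\rho_2(|t-t^*|)$ and note that
\[
b\big(z(t)-z(t^*)\big)=\frac{b\,z(t^*)\big(\sigma(t^*)-\sigma(t)\big)}{\sigma(t)}+\frac{b\big(\mu(t^*)-\mu(t)\big)}{\sigma(t)}.
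\]
The first term lies between $cy(t)$ and $Cy(t)$, by \eqref{global} and A4. The second is at most $C\sqrt{y(t)}$ in absolute value, by A5. Their sum thus lies between $cy(t)-C$ and $Cy(t)+C$. As $cb\le h\le Cb$ between $z(t)$ and $z(t^*)$, the mean value theorem for $\log\Psi$ yields
\[
ce^{-Cy(t)}\le p(t)/p(t^*)\le Ce^{-cy(t)}.
\]
On $B(t^*,1)$ we have $y(t)\le C$ by \eqref{near}, so the lower bound and \eqref{ballvol} give $w_0\ge cp(t^*)$. Moreover, $P(s,t\in A_\ell)\le\sqrt{p(s)p(t)}$ and $1+\|s-t\|\le(1+\|s-t^*\|)(1+\|t-t^*\|)$. The upper bound and \eqref{far} now give
\[
ED_j\le\Big(\int_T(1+\|t-t^*\|)^j\sqrt{p(t)}\,\nu(dt)\Big)^2\le Cp(t^*)\le Cw_0.\qedhere
\]
\end{proof}

The volume $\nu(A_b)$ vanishes off $\{M>b\}$. Its mean is at least $cw_0$ by \eqref{levels}, and its square is at most $D_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
w(b)\ge\frac{[E\nu(A_b)]^2}{E[\nu(A_b)^2]}\ge cw_0.
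\end{equation}
Thus $I_1\le C$.

\subsection{The $I_2$ term}

Fix $\theta\in(0,\alpha/2)$. Define the truncated field and its H\"older constant by
\[
g(t)=\bar b\,(f(t)-\ell)^+,\qquad
K=\sup\Big\{\frac{|g(s)-g(t)|}{\|s-t\|^\theta}:\ s,t\in T,\ 0<\|s-t\|\le1\Big\}.
\]

\begin{lemma}\label{LemHolder}
For every sufficiently large $q$, we have $EK^q\le Cw_0$.
\end{lemma}

\begin{proof}
Choose $\beta\in(\theta,\alpha/2)$ and let $q\ge2d/(\beta-\theta)$.

\emph{Step 1: increments.} Let $\|s-t\|\le3$ and $r=r(s,t)$. With $G$ standard normal and independent of $X(s)$, we can write
\[
f(t)-f(s)=\big[\mu(t)-\mu(s)\big]+\big[\sigma(t)r-\sigma(s)\big]X(s)+\big[\sigma(t)\sqrt{1-r^2}\,\big]G.
\]
By A4, A5, \eqref{global} and \eqref{near}, the first and third brackets are at most $C\|s-t\|^\beta/\bar b$ in absolute value, and the second is at most $C\|s-t\|^\beta/\bar b^2$. By \eqref{normal}, $E(|X(s)|^q\mid f(s)>\ell)\le C\bar b^q$. Hence
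\[
E\big[\bar b^q|f(t)-f(s)|^q;\,f(s)>\ell\big]\le C\|s-t\|^{q\beta}p(s).
\]
Now $|g(s)-g(t)|\le\bar b|f(s)-f(t)|$, and the left side is zero unless $f(s)>\ell$ or $f(t)>\ell$. Therefore $E|g(s)-g(t)|^q\le C\|s-t\|^{q\beta}(p(s)+p(t))$. Since $\nu(B(s,3))\le C$, the variable
\[
\mathcal U=\iint_{s,t\in T,\ \|s-t\|\le3}\frac{|g(s)-g(t)|^q}{\|s-t\|^{q\beta}}\,\nu(ds)\,\nu(dt)
\]
satisfies $E\,\mathcal U\le Cw_0$.

\emph{Step 2: the pathwise bound $K^q\le C\mathcal U$.} Let $g_x(t)$ be the average of $g$ over $B(t,x)$. Suppose that $\|s-t\|\le x\le1$ and $x/2\le y\le x$. Each point of $B(s,x)$ is within scaled distance $3x$ of each point of $B(t,y)$. Jensen's inequality and \eqref{ballvol} give
\[
|g_x(s)-g_y(t)|^q\le\frac{(3x)^{q\beta}\,\mathcal U}{\nu(B(s,x))\,\nu(B(t,y))}
\le Cx^{q\beta-2d}\,\mathcal U\le Cx^{q\theta}\,\mathcal U.
\]
Apply this with $s=t$ to consecutive radii among $x,x/2,x/4,\dots$, take $q$th roots, and sum. By continuity of $g$, we get $|g_x(t)-g(t)|\le Cx^\theta\mathcal U^{1/q}$. One more application, with $x=y=\|s-t\|$, gives
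\[
|g(s)-g(t)|\le|g(s)-g_x(s)|+|g_x(s)-g_x(t)|+|g_x(t)-g(t)|\le C\|s-t\|^\theta\,\mathcal U^{1/q}.\qedhere
\]
\end{proof}

Dividing by $w(b)$ and using \eqref{lower}, we obtain
\begin{equation}\label{Kmom}
E_*(1+K)^q\le C
\end{equation}
for all large $q$, and therefore for every fixed $q>0$.

For $x\ge\ell$ and $0<\delta\le1$, we have the implication
\begin{equation}\label{ball}
f(t)\ge x+\delta/\bar b\quad\Longrightarrow\quad
B\Big(t,\Big(\frac\delta{1+K}\Big)^{1/\theta}\Big)\subset A_x,
\end{equation}
because $g(s)>g(t)-\delta\ge\bar b(x-\ell)\ge0$ on this ball. On $\{M>b\}$, apply \eqref{ball} at a maximizer of $f$ with $x=\gamma$ and $\delta=1$. By \eqref{ballvol}, this gives $1/V\le C(1+K)^{d/\theta}$. Hence
\begin{equation}\label{Vmom}
E_*(V^{-q})\le C\qquad\text{for every fixed }q>0.
\end{equation}
In particular $I_2\le C$, and Theorem \ref{ThmCont} is proved.\qed

\section{Proof of Theorem \ref{ThmDis}}\label{SecDis}

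Take $\theta\in(\eta d,\alpha/2)$ in the definition of $K$. Both $Z_b$ and $\hat Z_b$ vanish off $\{M>b\}$, so we work on that event.

\subsection{The diameter and the overshoot}

We need two more quantities:
\[
R=1+\sup_{s,t\in A_\gamma}\|s-t\|,\qquad H=\min\{1,\bar b(M-b)\}.
\]

\begin{lemma}\label{LemDiam}
For every fixed $q>0$, we have $E_*R^q\le C$.
\end{lemma}

\begin{proof}
Let $s,t\in A_\gamma$. By \eqref{ball} with $x=\ell$ and $\delta=1$, the balls of radius $(1+K)^{-1/\theta}\le1$ around $s$ and $t$ lie in $A_\ell$. For $s'$ in the first and $t'$ in the second, $1+\|s-t\|\le3(1+\|s'-t'\|)$. Integrating over these balls and taking the supremum over $s,t$ gives $D_{2q}\ge c(1+K)^{-2d/\theta}R^{2q}$. Thus $R^q\le CD_{2q}^{1/2}(1+K)^{d/\theta}$. By Lemma \ref{LemPair} and \eqref{lower}, $E_*D_{2q}\le C$. The claim follows from \eqref{Kmom} and the Cauchy--Schwarz inequality.
\end{proof}

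\begin{lemma}\label{LemOver}
For $0<\delta<1$, we have $P_*(H\le\delta)\le C\delta$. Hence $E_*H^{-q}\le C$ for every fixed $q\in(0,1)$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_n$ be distinct points of $T$. Write $X_i=X(s_i)$, $r_{ij}=r(s_i,s_j)$ and $z_i=(b-\mu(s_i))/\sigma(s_i)$. By A3, the values $X_i-z_i$ are almost surely distinct. The $i$th is the largest exactly when
\[
X_i>U_i:=\max_{j\ne i}\frac{X_j-r_{ij}X_i+z_i-z_j}{1-r_{ij}}.
\]
The variable $U_i$ is independent of $X_i$, so
\[
P\big(\max_i(X_i-z_i)>x\big)=\sum_{i=1}^nE\,\Psi\big(\max(U_i,z_i+x)\big).
\]
Let $\sigma_0=\min_T\sigma$ and $0\le x\le1/\sigma_0$. As a function of $x$, the logarithm of $\Psi(\max(U_i,z_i+x))$ has slope $0$ or $-h(z_i+x)$, and $h(z_i+x)\le C\bar b$ by \eqref{normal}. Therefore
\[
P\big(\max_i(X_i-z_i)>x\big)\ge e^{-C\bar bx}\,P\big(\max_if(s_i)>b\big).
\]
The event on the left implies $M>b+\sigma_0x$. Take $x=\delta/(\sigma_0\bar b)$ and let the finite set increase to a dense subset of $T$. This gives $P(M>b+\delta/\bar b)\ge e^{-C\delta}w(b)$, which proves the lemma.
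\end{proof}

\subsection{The second moment}

Let $P'$ and $E'$ refer to the points $t_1,\dots,t_m$, with $\omega$ and $\tau\in A_\gamma$ held fixed. Put
\[
W_i=\frac{I(t_i\in A_\gamma)}{k(\zeta(t_i-\tau))},\qquad
\hat V=\frac1m\sum_{i=1}^mW_i,\qquad
\chi=I(t_i\in A_b\text{ for some }i).
\]
Then $\hat Z_b=Z_bF$, where $F=\chi V/\hat V$. Let $\Gamma=CR^{d+\varepsilon_1}$, with $C$ so large that \eqref{kernel} gives $k(\zeta(t-\tau))\ge1/\Gamma$ for all $t\in A_\gamma$. The variable $\Gamma$ depends on $f$ only, and all its moments under $P_*$ are bounded by Lemma \ref{LemDiam}. We have
\begin{equation}\label{weights}
E'W_i=V,\qquad E'W_i^2\le\Gamma V,\qquad P'(t_i\in A_x)\ge\nu(A_x)/\Gamma\quad(x\ge\gamma).
\end{equation}

The number $S$ of points in $A_\gamma$ is binomial, with success probability $\pi\ge V/\Gamma$. Since $k$ is bounded, $\hat V\ge cS/m$. Also,
\[
E'(S^{-2};S\ge1)\le E'\frac6{(S+1)(S+2)}
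=\frac{6\sum_{j=0}^m\binom{m+2}{j+2}\pi^{j+2}(1-\pi)^{m-j}}{(m+1)(m+2)\pi^2}\le\frac6{m^2\pi^2}.
\]
It follows that
\begin{equation}\label{inverse}
E'(\hat V^{-2};\hat V>0)\le C\Gamma^2/V^2.
\end{equation}
Thus $E'F^2\le C\Gamma^2$. By \eqref{change}, \eqref{lower}, \eqref{Vmom} and the Cauchy--Schwarz inequality,
\[
E_b(\hat Z_b^2)\le CE_b(Z_b^2\Gamma^2)\le Cw(b)\,w_0\,E_*(\Gamma^2/V)\le Cw^2(b).
\]

\subsection{The bias}

The bias equals $E_b[Z_b(E'F-1)]$. We bound $E'F$ from both sides.

\paragraph{Upper bound.} Let $\Sigma=m\hat V$, and let $W_0$ be one more independent copy of $W_1$ under $P'$. On $\{\Sigma>0\}$,
\[
\frac{W_0}\Sigma\le\frac{W_0}{W_0+\Sigma}+\frac{W_0^2}{\Sigma^2}.
\]
By symmetry among $W_0,\dots,W_m$, the first term on the right has mean at most $1/(m+1)$. Independence, \eqref{weights} and \eqref{inverse} give
\[
E'F\le m\,E'\Big(\frac{W_0}\Sigma;\Sigma>0\Big)\le1+\frac{\Gamma V}m\,E'(\hat V^{-2};\hat V>0)\le1+\frac{C\Gamma^3}{mV}.
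\]

\paragraph{Lower bound.} Since $1/x\ge2-x$ for $x>0$, we have $F\ge2\chi-\hat V/V$. Hence $E'F\ge1-2P'(\chi=0)$. Apply \eqref{ball} at a maximizer of $f$, with $x=b$ and $\delta=H$. By \eqref{ballvol} and \eqref{weights},
\[
\pi_b:=P'(t_i\in A_b)\ge\frac c\Gamma\Big(\frac H{1+K}\Big)^{d/\theta}.
\]
As $\eta<1$, we also have $P'(\chi=0)=(1-\pi_b)^m\le\min\{1,(m\pi_b)^{-1}\}\le(m\pi_b)^{-\eta}$.

\medskip
Combining the two bounds with \eqref{change}, we obtain
\[
\frac{|E_b\hat Z_b-w(b)|}{w(b)}\le\frac Cm\,E_*\Big(\frac{\Gamma^3}V\Big)
+\frac C{m^\eta}\,E_*\Big[\Gamma^\eta(1+K)^{\eta d/\theta}H^{-\eta d/\theta}\Big].
\]
Under $P_*$, the variables $\Gamma$, $K$ and $1/V$ have bounded moments of every order. Since $\eta d/\theta<1$, Lemma \ref{LemOver} and H\"older's inequality show that both expectations are bounded. This proves Theorem \ref{ThmDis}.\qed

\section{Proof of Theorem \ref{ThmInt}}\label{SecInt}

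\subsection{The second moments}

Keep the notation of Section \ref{SecDis}, and put
\[
\xi_i=\xi(t_i)I(t_i\in A_b),\qquad y=\frac{\Xi_b}{\mes(A_\gamma)},\qquad
\hat y=\frac{\sum_i\xi_iW_i}{\sum_iW_i}.
\]
Then $Y_b=N_\gamma y$ and $\hat Y_b=N_\gamma\hat y$, and both $y$ and $\hat y$ lie in $[0,a_2]$. By \eqref{levels}, $u(b)\ge a_1N_b\ge cN_\ell\ge cN_\gamma$. Both estimators are therefore bounded by $Cu(b)$, which gives the two second moment bounds.

\subsection{The bias}

Off $\{M>b\}$ we have $y=\hat y=0$. On that event, let
\[
J_1=(\hat y-y)\frac{\hat V}V=\frac1{mV}\sum_{i=1}^m(\xi_i-y)W_i,\qquad J_2=1-\frac{\hat V}V.
\]
Since $E'(\xi_iW_i)=yV$, both are averages of independent centered variables under $P'$. By \eqref{weights}, $E'J_1^2\le a_2^2\Gamma/(mV)$ and $E'J_2^2\le\Gamma/(mV)$. Substituting the identity $\hat y-y=J_1+(\hat y-y)J_2$ into itself gives
\[
\hat y-y=J_1+J_1J_2+(\hat y-y)J_2^2,
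\qquad\text{so}\qquad |E'(\hat y-y)|\le\frac{2a_2\Gamma}{mV}.
\]
As $I(M>b)N_\gamma/V=\zeta^{-d}Z_b$, identity \eqref{change} yields
\[
|E_b\hat Y_b-u(b)|\le\frac{2a_2}m\,\zeta^{-d}w(b)\,E_*\Gamma\le\frac Cm\,\zeta^{-d}w(b).
\]
Finally, Jensen's inequality and \eqref{Vmom} give
\[
\zeta^dN_\gamma=EV\ge w(b)\,E_*V\ge\frac{w(b)}{E_*(1/V)}\ge cw(b).
\]
Hence $\zeta^{-d}w(b)\le CN_\gamma\le Cu(b)$, and Theorem \ref{ThmInt} follows.\qed

\end{document}
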